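\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Omeps}{\Omega^{\eps}}
\newcommand{\Ystar}{Y^{*}}
\newcommand{\R}{\mathbb R}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Te}{\mathcal T_\eps}
\newcommand{\Ae}{\mathcal A_\eps}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W_\omega}
\newcommand{\Vad}{\mathcal V_{\rm ad}}

\begin{document}

\title[Signorini homogenization by periodization]{A short proof of
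homogenization for degenerate parabolic Signorini problems by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35K65, 35K86, 47J20}
\keywords{Periodic homogenization; Degenerate parabolic variational
inequalities; Weighted Sobolev spaces; Periodization; Unfolding}

\begin{abstract}
Douanla, Kenne Bogning and Tetsadjio recently homogenized a quasilinear
parabolic Signorini problem in a perforated domain with vanishing storage,
degenerate diffusion weights and an unscaled oscillating flux on the holes.
We give a shorter proof of their two main theorems under the same hypotheses.
The key step is to multiply the solution by a cut-off function and sum it over
all space--time cells. The weak limit of this sum yields the $H^1$ regularity
of the limit state, the corrector and the cell equation. Minty's lemma then
identifies the flux, using only comparison functions that do not oscillate.
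Strong compactness comes from the classical Aubin--Lions lemma, applied to the
mass.
\end{abstract}

\maketitle

\section{Introduction}

In a porous material, part of each cell may store nothing, and the mobility may
come arbitrarily close to zero. The first feature removes the control of the
time derivative of the state, and the second removes the $H^1$ estimate. A
semipermeable outer wall adds a unilateral constraint, so that the solution
cannot be used freely as a test function. Douanla, Kenne Bogning and Tetsadjio
\cite{DKT} found the homogenized limit when the three features occur together
with a cyclic exchange through the pore walls. This paper proves their
Theorems A and B by a more direct route. No result of \cite{DKT} is assumed.

\subsection{The model}

Fix $N\ge2$ and $T>0$, and write $Y=(0,1)^N$, $Z=(0,1)$. The domain
$\Om\subset\R^N$ is bounded, connected and Lipschitz. Up to a null set,
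$\partial\Om$ splits into disjoint relatively open parts $\Gamma_1$ and
$\Gamma_2$, with $|\Gamma_2|_{N-1}>0$. The hole $T_0\Subset Y$ is open with
Lipschitz boundary $S$, and $\Ystar=Y\setminus\overline{T_0}$ is connected. For
$0<\eps<1$ put
\[
 I_\eps=\{k\in\mathbb Z^N:\eps(k+\overline Y)\subset\Om\},\quad
 \Omeps=\Om\setminus\bigcup_{k\in I_\eps}\eps(k+\overline{T_0}),\quad
 G_\eps=\bigcup_{k\in I_\eps}\eps(k+\Ystar),
\]
and $Q=\Om\times(0,T)$, $Q^\eps=\Omeps\times(0,T)$, $E=\Ystar\times Z$. A
superscript $\eps$ on a function periodic in $(y,\tau)$ means evaluation at
$(y,\tau)=(x/\eps,t/\eps^2)$. We usually omit the arguments $(y,\tau)$ and the
Lebesgue measures. Formally, the problem reads
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
 &\partial_t(b^\eps u_\eps)-\Div A^\eps(u_\eps,Du_\eps)+A_0^\eps(u_\eps)=f
   &&\text{in }Q^\eps,\\
 &u_\eps\le\varphi,\quad \nu\cdot A^\eps\le0,\quad
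   (u_\eps-\varphi)\,\nu\cdot A^\eps=0&&\text{on }\Gamma_1\times(0,T),\\
 &u_\eps=0&&\text{on }\Gamma_2\times(0,T),\\
 &\nu\cdot A^\eps=g^\eps&&\text{on }(\partial\Omeps\cap\Om)\times(0,T),\\
 &b^\eps u_\eps(0)=0&&\text{in }\Omeps,
\end{aligned}\right.
\end{equation}
where $\nu$ is the outer normal to $\Omeps$.

\subsection{Related work}

We review the earlier arguments in the order in which the difficulties arise.

For strong compactness, \cite{DKT} proves a detection inequality and estimates
time translations. The companion paper \cite{DKT2}, on Robin reactions, makes
that inequality quantitative. Related variants of the Aubin--Lions lemma are in
\cite{MZ,Moussa}.

For the gradients, the usual argument in two-scale convergence
\cite{Allaire,Nguetseng} is orthogonality to solenoidal fields; Zhikov
\cite{Zhikov} extended it to periodic measures. In \cite{DKT} it takes the form
of a weighted Green formula on the annihilator of an affine cell map, and
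\cite{DKT2} also uses an affine closed-range argument. The fast time derivative
requires a second result, the very weak convergence of $u_\eps/\eps$
\cite{FHOP,Holmbom}, which \cite{DKT} obtains with a Bogovskii operator. See
\cite{DFHJOP} for its relation to unfolding.

For the nonlinearity, \cite{DKT} inserts oscillating comparisons into the
inequality. We use unfolding \cite{CDG,Visintin} in its space--time form
\cite{AAB,Oka}, together with Minty's argument \cite{Minty}. Two classical
devices are used here as they are in \cite{DKT}: the conversion of the surface
datum into a bulk field \cite{CD}, and the exponential regularization in time
with the resulting midpoint proof of uniqueness \cite{Brezis,Lions}.

\subsection{Standing hypotheses}

The hypotheses and their numbering are those of \cite{DKT}; the subscript $\#$
indicates periodicity. For some $s>N/2$ and $i=1,\dots,N$,
\begin{gather}
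 w_i\in L^\infty_\#(Y),\qquad w_i>0\text{ a.e.},\qquad w_i^{-s}\in L^1(Y),
 \tag{$H_1$}\\
 b\in L^\infty_\#(Y),\qquad b\ge0,\qquad \overline b:=\int_{\Ystar}b>0.
 \tag{$H_2$}
\end{gather}
We write $R=\operatorname{diag}(\sqrt{w_1},\dots,\sqrt{w_N})$ and $q=2s/(s+1)$.
The functions $A_0(y,\tau,r)\in\R$ and $A(y,\tau,r,\xi)\in\R^N$ are periodic and
measurable in $(y,\tau)$ and continuous in the other variables. With constants
$c_0,c_1>0$ and non-negative $k_1\in L^2_\#(Y\times Z)$,
$k_2\in L^1_\#(Y\times Z)$, they satisfy
\begin{align}
 |A_0(r)|&\le c_1(k_1+|r|),\tag{$H_3$}\\
 |A_i(r,\xi)|&\le c_1\sqrt{w_i}\Bigl(k_1+|r|+\sum_j\sqrt{w_j}\,|\xi_j|\Bigr),
 \tag{$H_4$}\\
 A_0(r)r+A(r,\xi)\cdot\xi&\ge c_0|R\xi|^2-c_1k_1|r|-k_2,\tag{$H_5$}\\
 [A(r,\xi)-A(r,\bar\xi)]\cdot(\xi-\bar\xi)&\ge0,\tag{$H_6$}
\end{align}
for a.e.\ $(y,\tau)$ and all values of the other variables. With $\gamma_0$ the
trace on $\partial\Om$ and $V_0=\{v\in H^1(\Om):\gamma_0v=0\text{ on }\Gamma_2\}$,
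the data satisfy
\begin{gather}
 f\in L^2(Q),\qquad \Phi\in H^1(0,T;V_0),\qquad
 \varphi=\gamma_0\Phi|_{\Gamma_1},\qquad\varphi(0)\ge0,\tag{$H_7$}\\
 g\in L^2_\#\bigl(Z;(W^{1-1/q,q}(S))'\bigr),\qquad
 \langle g(\tau),1\rangle_S=0\ \text{ for a.e. }\tau.\tag{$H_8$}
\end{gather}
Two further conditions are assumed only where stated:
\begin{align}
 [A_0(r)-A_0(\bar r)](r-\bar r)+[A(r,\xi)-A(\bar r,\bar\xi)]\cdot(\xi-\bar\xi)
 &\ge0,\tag{$H_9$}\\
 [A_0(r)-A_0(\bar r)](r-\bar r)+[A(r,\xi)-A(\bar r,\bar\xi)]\cdot(\xi-\bar\xi)
 &\ge c_u|R(\xi-\bar\xi)|^2,\quad c_u>0.\tag{$H_{10}$}
\end{align}

\subsection{Main results and new ingredients}

Put $\theta=|\Ystar|$, $A_0^{\rm hom}(r)=\int_EA_0(r)$,
$\langle g,\psi\rangle=\int_Z\langle g(\tau),\psi(\tau)|_S\rangle_S$ and
$(m_g)_i=\langle g,y_i\rangle$. Let
\begin{align*}
 \cK&=\{v\in L^2(0,T;V_0):\gamma_0v\le\varphi\text{ on }\Gamma_1\times(0,T)\},\\
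 \Vad&=\{v\in\cK:\partial_tv\in L^2(0,T;V_0'),\ v(0)=0\}.
\end{align*}
The extension operator $P_\eps$ and the periodic cell spaces $\cW\subset\cX$ are
defined in Section~\ref{sec:spaces}, and microscopic solutions in
Section~\ref{sec:formulation}, all as in \cite{DKT}. For
$(r,\xi)\in\R\times\R^N$, the cell problem asks for $z\in\cW$ with
\begin{equation}\label{eq:cell}
 \langle\partial_\tau(bz),\psi\rangle+\int_EA(r,\xi+D_yz)\cdot D_y\psi
 =\langle g,\psi\rangle\qquad\forall\,\psi\in\cX .
\end{equation}
For a pair $V=(v_0,v_1)$ we write $\mathbb DV=Dv_0+D_yv_1$.

\begin{maintheorem}\label{thm:A}
Under $(H_1)$--$(H_8)$, every family $(u_\eps)$ of microscopic solutions has the
following properties.
\begin{enumerate}
\item[(i)] With $C$ independent of $\eps$,
\[
 \|u_\eps\|_{L^2(Q^\eps)}+\|R^\eps Du_\eps\|_{L^2(Q^\eps)}
 +\|\partial_t(\chi_{\Omeps}b^\eps u_\eps)\|_{L^2(0,T;H^{-1}(\Om))}\le C.
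\]
\item[(ii)] Every sequence $\eps\to0$ has a subsequence along which
$P_\eps u_\eps\to u_0$ in $L^2(Q)$, while $\chi_{\Omeps}R^\eps Du_\eps$ and
$\chi_{\Omeps}Du_\eps$ converge weakly two-scale, in $L^2$ and $L^q$
respectively, to $\chi_{\Ystar}R\,\mathbb DU$ and $\chi_{\Ystar}\mathbb DU$. Here
$U=(u_0,u_1)$ and
\[
 u_0\in\cK\cap H^1(0,T;H^{-1}(\Om)),\qquad u_0(0)=0,\qquad u_1\in L^2(Q;\cW).
\]
\item[(iii)] For a.e.\ $(x,t)$, $u_1(x,t)$ solves \eqref{eq:cell} with
$(r,\xi)=(u_0,Du_0)(x,t)$.
\item[(iv)] For all $V=(v_0,v_1)\in\Vad\times L^2(Q;\cW)$,
\begin{align*}
 &\int_0^T\langle\overline b\,\partial_tv_0,v_0-u_0\rangle
 +\int_Q\bigl[(A_0^{\rm hom}(u_0)-\theta f)(v_0-u_0)-m_g\cdot D(v_0-u_0)\bigr]\\
 &\quad+\int_Q\langle\partial_\tau(bv_1)-g,v_1-u_1\rangle
 +\int_{Q\times E}A(u_0,\mathbb DV)\cdot(\mathbb DV-\mathbb DU)\ge0 .
\end{align*}
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
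If $(H_{10})$ also holds, then \eqref{eq:cell} has exactly one solution
$\pi(r,\xi)$. With $A^{\rm hom}(r,\xi)=\int_EA(r,\xi+D_y\pi(r,\xi))$, exactly one
$u_0\in\cK$ satisfies, for all $v\in\Vad$,
\begin{equation}\label{eq:macro}
 \int_0^T\langle\overline b\,\partial_tv,v-u_0\rangle
 +\int_Q(A_0^{\rm hom}(u_0)-\theta f)(v-u_0)
 +\int_Q\bigl(A^{\rm hom}(u_0,Du_0)-m_g\bigr)\cdot D(v-u_0)\ge0.
\end{equation}
All conclusions of Theorem~\ref{thm:A} hold for the whole family, with this
$u_0$ and with $u_1=\pi(u_0,Du_0)$.
\end{maintheorem}

Three changes shorten the proof. The main one is to consider, for
$\alpha\in C_c^\infty(Q)$, the periodic function
\begin{equation}\label{eq:idea}
 \eps^{N+1}\sum_{(k,l)\in\mathbb Z^{N}\times\mathbb Z}
 (\alpha u_\eps)\bigl(\eps(y+k),\eps^2(\tau+l)\bigr).
\end{equation}
By construction it lies in the weighted completion of the smooth periodic
functions, and the energy estimate bounds its gradient. Modulo functions of
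$\tau$, it converges to $\int_Q\alpha u_1$. It is also exactly the quantity
that occurs in the singular term of the cell equation. This one limit replaces
the $W^{1,q}$ two-scale decomposition, the annihilator argument with its Green
formula, and the Bogovskii operator.

Periodization itself is classical. Up to the factor $1/\eps$, \eqref{eq:idea} is
the density of the functional $\psi\mapsto\int\alpha u_\eps\psi^\eps$ of
\cite{Nguetseng}. It is also the space--time analogue of the kinetic function of
Jabin and Tzavaras \cite{JT}, integrated against $\alpha$. Its commutation with
gradients parallels that of the cell shift of Alouges and Di Fratta \cite{AD}.
What we add is its use in the weighted cell space, where it constructs the
corrector and its equation together.

Second, we identify the flux before deriving any limit inequality. The linear
cell equation shows that the limit flux does no work on $D_yu_1$, so comparisons
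independent of $\eps$ suffice for Minty's lemma. No recovery sequences or
graph-norm approximations of correctors are needed, and (iv) never has to be
converted into (iii) or \eqref{eq:macro}.

Third, we apply the classical Aubin--Lions lemma to the mass, in $H^{-1}(\Om)$.
The inputs are the same as for the detection inequality of \cite{DKT}, but no
translation estimate is required.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects the spaces and the standard tools.
Section~\ref{sec:micro} contains the microscopic formulation, the estimates and
solvability. Section~\ref{sec:compact} proves compactness and carries out the
periodization. Section~\ref{sec:limit} completes the proofs of both theorems.

\section{Functional framework and classical tools}\label{sec:tools}

Constants $C$ never depend on $\eps$. Covering $Q$ by cells gives
$\|c^\eps\|_{L^p(Q)}\le C\|c\|_{L^p(Y\times Z)}$ for periodic $c$; we use this
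without comment.

\subsection{Weighted spaces}\label{sec:spaces}

Since $s>N/2\ge1$, we have $1<q<2$ and $q>2N/(N+2)$. Thus $W^{1,q}$ embeds
compactly in $L^2$, both on $\Om$ and on $\Ystar$. As
$\frac1q=\frac12+\frac1{2s}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|\zeta\|_{L^q(\Ystar)}\le C\|R\zeta\|_{L^2(\Ystar)},\qquad
 \|\zeta\|_{L^q(\Omeps)}\le C\|R^\eps\zeta\|_{L^2(\Omeps)}.
\end{equation}
Let $H^1_\omega(\Omeps)$ be the completion of $C^\infty(\R^N)|_{\Omeps}$ for the
norm $(\|v\|_{L^2}^2+\|R^\eps Dv\|_{L^2}^2)^{1/2}$, and $H^1_{\#,\omega}$ the
completion of $C^\infty_\#(Y)|_{\Ystar}$ for
$(\|z\|_{L^2}^2+\|RDz\|_{L^2}^2)^{1/2}$. By \eqref{eq:holder}, both consist of
$W^{1,q}$ functions. Set
\[
 V_\eps=\{v\in H^1_\omega(\Omeps):\gamma_0v=0\text{ on }\Gamma_2\},\qquad
 V_\omega=\Bigl\{z\in H^1_{\#,\omega}:\int_{\Ystar}bz=0\Bigr\}.
\]
The weights being bounded, restriction maps $V_0$ into $V_\eps$ with norm at most
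$C$. We define $\cK_\eps$ like $\cK$, with $V_\eps$ in place of $V_0$.

If $z_*$ is the mean of $z\in W^{1,q}(\Ystar)$, the Sobolev--Poincar\'e
inequality reads
\begin{equation}\label{eq:poincare}
 \|z-z_*\|_{L^2(\Ystar)}+\|z-z_*\|_{W^{1,q}(\Ystar)}\le C\|Dz\|_{L^q(\Ystar)}.
\end{equation}
Extend $z-z_*$ to $Y$ by a fixed Sobolev extension operator and add $z_*$. By
\eqref{eq:poincare}, this multiplies the $L^q$ norm of the gradient by at most
$C$, and that bound is invariant under scaling. Doing so in every perforated
cell defines the usual extension $P_\eps:V_\eps\to W^{1,q}(\Om)$ of \cite{CSJP}.
Since $P_\eps v$ vanishes on $\Gamma_2$, Poincar\'e's inequality on $\Om$ and
\eqref{eq:holder} give
\begin{equation}\label{eq:extension}
 \|P_\eps v\|_{L^2(\Om)}+\|P_\eps v\|_{W^{1,q}(\Om)}
 \le C\|R^\eps Dv\|_{L^2(\Omeps)}\qquad\forall\,v\in V_\eps.
\end{equation}

For $z\in V_\omega$ we have $\overline b\,z_*=-\int_{\Ystar}b(z-z_*)$, so
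$\|z\|_{L^2}\le C\|RDz\|_{L^2}$ by \eqref{eq:holder} and \eqref{eq:poincare}.
Hence, with $\cH=L^2(E)^N$,
\[
 \cX=L^2_\#(Z;V_\omega),\qquad\|z\|_{\cX}=\|RD_yz\|_{\cH},
\]
is a Hilbert space. Regard $bz$ as the functional $\psi\mapsto\int_Ebz\psi$, and
let $\cW=\{z\in\cX:\partial_\tau(bz)\in\cX'\}$, with the graph norm. Then
\begin{equation}\label{eq:skew}
 \langle\partial_\tau(bz),z\rangle=0\qquad\forall\,z\in\cW .
\end{equation}
This follows from periodicity if $z$ is smooth in $\tau$, and by mollification
in $\tau$ in general.

The macroscopic part of a gradient can be read off by averaging. For each $i$,
choose $j\ne i$ and a slab $\Sigma_i=\{y\in Y:y_j<d\}$ thin enough to lie in
$\Ystar$. Define
\[
 L:\cH\to\R^N,\qquad
 (L\zeta)_i=\frac1{|\Sigma_i|}\int_{\Sigma_i\times Z}w_i^{-1/2}\zeta_i .
\]
This map is bounded because $w_i^{-1}\in L^1(Y)$. Periodicity in $y_i$ gives
$\int_{\Sigma_i}D_iz=0$ for smooth periodic $z$, hence for $z\in V_\omega$.
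Therefore
\begin{equation}\label{eq:L}
 L\bigl(R(\xi+D_yz)\bigr)=\xi\qquad\forall\,\xi\in\R^N,\ z\in\cX .
\end{equation}

\subsection{Space--time unfolding}\label{sec:unfolding}

Functions on $Q$ are extended by zero. With $\lfloor\cdot\rfloor$ the
componentwise integer part, set
\[
 \Te v(x,t,y,\tau)=v\bigl(\eps\lfloor x/\eps\rfloor+\eps y,\
 \eps^2\lfloor t/\eps^2\rfloor+\eps^2\tau\bigr),\qquad(y,\tau)\in Y\times Z .
\]
This function vanishes when $\operatorname{dist}((x,t),Q)>C\eps$, so we regard it
as defined on $\mathcal O=\widetilde Q\times Y\times Z$, for a fixed large box
$\widetilde Q\subset\R^{N+1}$. The operator $\Te$ commutes with pointwise
operations and satisfies
\[
 \int_{\mathcal O}\Te v=\int_Qv,\qquad
 \Te(c^\eps v)=c\,\Te v\quad\text{for periodic }c.
\]
For $1<p<\infty$ and $\psi\in L^p(Q;C_\#(Y\times Z))$, we have
$\Te\psi^\eps\to\psi$ in $L^p(\mathcal O)$. This holds by uniform continuity for
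continuous $\psi$ with compact support, and by density in general.
Consequently:
\begin{itemize}
\item if $v_\eps\to v$ in $L^2(Q)$, then $\Te v_\eps\to v$ in $L^2(\mathcal O)$;
\item if $\Te v_\eps\weakto v$ in $L^p(\mathcal O)$, then
$\int_Qv_\eps\psi^\eps\to\int_{Q\times Y\times Z}v\psi$ for all
$\psi\in L^{p'}(Q;C_\#(Y\times Z))$. This is weak two-scale convergence, and it
implies $v_\eps\weakto\int_{Y\times Z}v$ in $L^p(Q)$.
\end{itemize}
Let $\chi_\eps$ be the indicator of $Q^\eps$ and $\chi$ that of $Q\times E$. Since
$|\partial Q|=0$,
\begin{equation}\label{eq:indicators}
 \Te\chi_\eps\to\chi\quad\text{and}\quad\Te\chi_{G_\eps\times(0,T)}\to\chi
 \qquad\text{a.e. in }\mathcal O .
\end{equation}
In particular $\rho_\eps:=\chi_{\Omeps}b^\eps$ converges to $\overline b$ weakly-star
in $L^\infty(\Om)$.

\subsection{Compactness, monotonicity and regularization}

Besides basic Sobolev space theory, we quote three textbook results.
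\begin{enumerate}
\item[(T1)] \emph{Aubin--Lions and Ehrling} \cite[Corollary~4 and Lemma~8]{Simon}.
Let $X_0\subset X\subset X_1$ be continuously embedded Banach spaces, the first
embedding being compact. Then $L^2(0,T;X_0)\cap H^1(0,T;X_1)$ embeds compactly in
$L^2(0,T;X)$, and $\|v\|_X\le\eta\|v\|_{X_0}+C_\eta\|v\|_{X_1}$ for each $\eta>0$.
\item[(T2)] \emph{Krasnosel'skii} \cite[Chapter~I]{Kras}. A Carath\'eodory
function with $|a(\cdot,z)|\le k+C|z|$, $k\in L^2$, acts continuously from $L^2$
to $L^2$.
\item[(T3)] \emph{Browder and Hartman--Stampacchia}
\cite[Chapter~2, Section~8]{Lions}. Let $K$ be a closed convex subset of a
separable Hilbert space $H$, and let $\cN:H\to H'$ be bounded, continuous and
monotone. Suppose that $\langle\cN v,v-v^*\rangle/\|v\|\to\infty$ as
$\|v\|\to\infty$, for some $v^*\in K$. Then some $u\in K$ satisfies
$\langle\cN u,v-u\rangle\ge0$ for all $v\in K$.
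\end{enumerate}
The next two lemmas are also classical \cite{Brezis,Lions,Minty}.

\begin{lemma}\label{lem:minty}
Let $H$ be a Hilbert space and let $\cN_n:H\to H'$ be monotone maps converging
pointwise, in norm, to a continuous map $\cN$. Suppose that $p_n\weakto p$,
$\cN_np_n\weakto\sigma$ and
$\limsup\langle\cN_np_n,p_n\rangle\le\langle\sigma,p\rangle$. Then
$\sigma=\cN p$ and $\langle\cN_np_n,p_n\rangle\to\langle\sigma,p\rangle$.
\end{lemma}

\begin{proof}
Expanding $\langle\cN_np_n-\cN_n\zeta,p_n-\zeta\rangle\ge0$ gives
\[
 \liminf\langle\cN_np_n,p_n\rangle\ge\langle\sigma,\zeta\rangle
 +\langle\cN\zeta,p-\zeta\rangle\qquad\forall\,\zeta\in H.
\]
The choice $\zeta=p$ proves the second claim. Hence
$\langle\sigma-\cN\zeta,p-\zeta\rangle\ge0$ for all $\zeta$. Take $\zeta=p\pm\mu\eta$
with $\eta\in H$, divide by $\mu$ and let $\mu\downarrow0$.
\end{proof}

Put $\Psi=\Phi-\Phi(0)$. Since $\varphi(0)\ge0$, we have $\Psi\in\cK$.

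\begin{lemma}\label{lem:reg}
For $u\in\cK$ and $\lambda>0$ let
\[
 u^\lambda(t)=\Psi(t)+\frac1\lambda\int_0^te^{-(t-t')/\lambda}(u-\Psi)(t')\,dt'.
\]
Then $u^\lambda\in\cK\cap H^1(0,T;V_0)$ and $u^\lambda(0)=0$. As $\lambda\to0$,
$u^\lambda\to u$ in $L^2(0,T;V_0)$, and
\begin{equation}\label{eq:reg}
 (u^\lambda-u)\,\partial_tu^\lambda\le(u^\lambda-u)\,\partial_t\Psi\quad\text{a.e.},
\end{equation}
where the right side tends to zero in $L^1$. The same holds with $\cK_\eps,V_\eps$
in place of $\cK,V_0$. If $u\in\Vad$, then also
$\partial_tu^\lambda\to\partial_tu$ in $L^2(0,T;V_0')$.
\end{lemma}

\begin{proof}
The constraint reads $\gamma_0(u-\Psi)\le\varphi(0)$. It is preserved because
$\varphi(0)\ge0$ and the kernel is positive with mass at most one. The kernel is
an approximate identity, and the convolution commutes with $\partial_t$ when
$u\in\Vad$, since then $(u-\Psi)(0)=0$. This gives both convergences. Finally,
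$\partial_tu^\lambda=\partial_t\Psi-(u^\lambda-u)/\lambda$ gives \eqref{eq:reg}.
\end{proof}

\section{The microscopic problem, uniform estimates and solvability}
\label{sec:micro}

\subsection{The variational formulation}\label{sec:formulation}

The flux on the holes acts through
\[
 \langle\ell_\eps(t),v\rangle=\eps^{N-1}\sum_{k\in I_\eps}
 \bigl\langle g(t/\eps^2),v(\eps(k+\cdot))|_S\bigr\rangle_S,\qquad v\in V_\eps.
\]
For $0<T'\le T$ and $u,v\in L^2(0,T';V_\eps)$ put
\[
 \langle\Ae u,v\rangle_{T'}=\int_0^{T'}\!\!\int_{\Omeps}
 \bigl[(A_0^\eps(u)-f)v+A^\eps(u,Du)\cdot Dv\bigr]
 -\int_0^{T'}\langle\ell_\eps,v\rangle ,
\]
and drop the index when $T'=T$. A \emph{microscopic solution} of \eqref{eq:model}
is a function $u_\eps\in\cK_\eps$ with two properties. First,
\begin{equation}\label{eq:VI}
 \int_0^{T'}\!\!\int_{\Omeps}\rho_\eps\,\partial_tv\,(v-u_\eps)
 +\langle\Ae u_\eps,v-u_\eps\rangle_{T'}
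 +\frac12\int_{\Omeps}\rho_\eps v(0)^2\ge0
\end{equation}
for all $T'\in(0,T]$ and all $v\in H^1(0,T';V_\eps)$ with $\gamma_0v\le\varphi$ on
$\Gamma_1\times(0,T')$. Second, the mass $m_\eps=\rho_\eps u_\eps$ belongs to
$H^1(0,T;H^{-1}(\Om))$, vanishes at $t=0$, and satisfies
\begin{equation}\label{eq:balance}
 \int_0^T\langle\partial_tm_\eps,\phi\rangle+\langle\Ae u_\eps,\phi\rangle=0
 \qquad\forall\,\phi\in L^2(0,T;H^1_0(\Om)).
\end{equation}

\subsection{The surface lifting and the estimates}

We absorb $g$ into the flux. Let $z\in W^{1,q}(\Ystar)$ with $RDz\in L^2(\Ystar)^N$.
By $(H_8)$, the trace theorem, \eqref{eq:poincare} and \eqref{eq:holder},
\[
 |\langle g(\tau),z\rangle_S|=|\langle g(\tau),z-z_*\rangle_S|
 \le C\|g(\tau)\|\,\|RDz\|_{L^2(\Ystar)}.
\]
The Riesz theorem, on the $L^2$ closure of these fields $RDz$, provides
$F(\cdot,\tau)$ such that
\begin{equation}\label{eq:lift}
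 \langle g(\tau),z\rangle_S=\int_{\Ystar}F(\cdot,\tau)\cdot RDz
 \qquad\text{for all such }z.
\end{equation}
It depends linearly and boundedly on $g(\tau)$, so $F\in\cH$. The choice $z=y_i$
gives $m_g=\int_ERF$. Extend $F$ by zero to the hole and then periodically, and
define
\[
 F_\eps=\chi_{G_\eps\times(0,T)}F^\eps,\qquad a(r,\zeta)=R^{-1}A(r,R^{-1}\zeta).
\]
By $(H_4)$ and $(H_6)$, $|a(r,\zeta)|\le C(k_1+|r|+|\zeta|)$ and $a$ is monotone in
$\zeta$. Applying \eqref{eq:lift} in each cell and rescaling, we get
\begin{equation}\label{eq:bulk}
 \langle\Ae u,v\rangle=\int_{Q^\eps}\bigl[(A_0^\eps(u)-f)v
 +\bigl(a^\eps(u,R^\eps Du)-F_\eps\bigr)\cdot R^\eps Dv\bigr].
\end{equation}
Write $\|v\|_\eps=\|R^\eps Dv\|_{L^2(Q^\eps)}$. From \eqref{eq:bulk},
\eqref{eq:extension} and $(H_3)$--$(H_5)$,
\begin{equation}\label{eq:bounds}
 |\langle\Ae u,v\rangle|\le C(1+\|u\|_\eps)\|v\|_\eps,\qquad
 \langle\Ae u,u-\Psi\rangle\ge c_0\|u\|_\eps^2-C(1+\|u\|_\eps).
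\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
With $v=\Psi$ and $T'=T$, \eqref{eq:VI} gives
$\langle\Ae u_\eps,u_\eps-\Psi\rangle\le C(1+\|u_\eps\|_\eps)$. So
$\|u_\eps\|_\eps\le C$ by \eqref{eq:bounds}. Then \eqref{eq:extension} bounds
$u_\eps$, and \eqref{eq:balance} with \eqref{eq:bounds} bounds $\partial_tm_\eps$.
\end{proof}

\subsection{Solvability}

This subsection is not needed for Theorem~\ref{thm:A}. We use the backward
difference $\partial^\delta e(t)=(e(t)-e(t-\delta))/\delta$, which satisfies
\begin{equation}\label{eq:difference}
 e\,\partial^\delta e\ge\tfrac12\partial^\delta(e^2).
\end{equation}

\begin{proposition}\label{prop:existence}
Under $(H_1)$--$(H_9)$, a microscopic solution exists for each $\eps$.
\end{proposition}

\begin{proof}
If $e(t)=e_0$ for $t<0$, then \eqref{eq:difference} gives
\begin{equation}\label{eq:discrete}
 \int_0^{T'}\!\!\int_{\Omeps}\rho_\eps\,e\,\partial^\delta e
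 +\frac12\int_{\Omeps}\rho_\eps e_0^2\ge0 .
\end{equation}
Extend the elements of $L^2(0,T;V_\eps)$ by zero to $t<0$. The operator
$\rho_\eps\partial^\delta+\Ae$ is bounded, continuous by (T2), and monotone by
\eqref{eq:discrete} and $(H_9)$. It satisfies the second inequality of
\eqref{eq:bounds} uniformly in $\delta$: use \eqref{eq:discrete} with $e=u-\Psi$,
and $\|\partial^\delta\Psi\|_{L^2(Q)}\le\|\partial_t\Psi\|_{L^2(Q)}$. So (T3) yields
$u_\delta\in\cK_\eps$ with
\begin{equation}\label{eq:approx}
 \langle\rho_\eps\partial^\delta u_\delta+\Ae u_\delta,v-u_\delta\rangle\ge0
 \qquad\forall\,v\in\cK_\eps ,
\end{equation}
and $v=\Psi$ bounds $u_\delta$. Along a sequence $\delta\to0$, we have
$u_\delta\weakto u\in\cK_\eps$ and $\Ae u_\delta\weakto\mathfrak a$.

Let $T'$ and $v$ be as in \eqref{eq:VI}. Test \eqref{eq:approx} with the function
equal to $v$ on $(0,T')$ and to $u_\delta$ afterwards. Add \eqref{eq:discrete} for
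$e=v-u_\delta$, where $v$ is now continued by $v(0)$ for $t<0$. Since
$\partial^\delta v\to\partial_tv$ in $L^2$,
\[
 \limsup_{\delta\to0}\langle\Ae u_\delta,u_\delta\rangle_{T'}
 \le\langle\mathfrak a,v\rangle_{T'}
 +\int_0^{T'}\!\!\int_{\Omeps}\rho_\eps\,\partial_tv\,(v-u)
 +\frac12\int_{\Omeps}\rho_\eps v(0)^2 .
\]
Taking $v=u^\lambda$ and $\lambda\to0$ bounds the left side by
$\langle\mathfrak a,u\rangle_{T'}$. By Lemma~\ref{lem:minty} in $L^2(0,T';V_\eps)$,
$\mathfrak a=\Ae u$ and the left side equals $\langle\Ae u,u\rangle_{T'}$. The last
display is therefore \eqref{eq:VI}.

Finally, take $v=u_\delta\pm\phi$ in \eqref{eq:approx}, with
$\phi\in L^2(0,T;H^1_0(\Om))$. In the limit, $\partial_t(\rho_\eps u)=-\Ae u$ as
distributions on $\Om\times(-\infty,T)$, with $u$ and $\Ae u$ extended by zero.
The right side lies in $L^2(-\infty,T;H^{-1}(\Om))$. This gives
\eqref{eq:balance} and the zero initial mass.
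\end{proof}

\section{Compactness and periodization}\label{sec:compact}

Assume $(H_1)$--$(H_8)$, and let $u_\eps$ be microscopic solutions along a sequence
$\eps\to0$. Put
\[
 \bar u_\eps=P_\eps u_\eps,\quad p_\eps=\chi_\eps R^\eps Du_\eps,\quad
 \sigma_\eps=\chi_\eps a^\eps(\bar u_\eps,p_\eps)-F_\eps,\quad
 h_\eps=\chi_\eps\bigl(A_0^\eps(\bar u_\eps)-f\bigr),
\]
so that $\langle\Ae u_\eps,v\rangle=\int_Q(h_\eps v+\sigma_\eps\cdot R^\eps Dv)$. By
Theorem~\ref{thm:A}(i) and \eqref{eq:extension}, these four sequences are bounded
in $L^2(Q)$, and along a subsequence
\[
 \bar u_\eps\weakto u_0\ \text{ in }L^2(0,T;W^{1,q}(\Om)),\qquad
 \Te p_\eps\weakto p,\quad\Te\sigma_\eps\weakto\sigma\ \text{ in }L^2(\mathcal O)^N.
\]
By \eqref{eq:indicators}, $p$ and $\sigma$ vanish outside $Q\times E$, and we view
them as elements of $L^2(Q;\cH)$. The conditions $\gamma_0v=0$ on $\Gamma_2$ and
$\gamma_0v\le\varphi$ on $\Gamma_1$ define a closed convex subset of
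$L^2(0,T;W^{1,q}(\Om))$, so $u_0$ satisfies them.

\begin{proposition}\label{prop:strong}
We have $\bar u_\eps\to u_0$ in $L^2(Q)$, $u_0\in H^1(0,T;H^{-1}(\Om))$ and
$u_0(0)=0$.
\end{proposition}

\begin{proof}
The operators $v\mapsto(\rho_\eps-\overline b)v$ from $L^2(\Om)$ to $H^{-1}(\Om)$
are uniformly bounded. They tend to zero pointwise, because the embedding
$L^2\subset H^{-1}$ is compact. Hence they tend to zero uniformly on the unit
ball of $W^{1,q}(\Om)$, which is relatively compact in $L^2(\Om)$. Thus
\[
 m_\eps-\overline b\,\bar u_\eps=(\rho_\eps-\overline b)\bar u_\eps\to0
 \quad\text{in }L^2(0,T;H^{-1}(\Om)).
\]
The masses $m_\eps$ are bounded in $L^2(Q)\cap H^1(0,T;H^{-1})$, hence relatively
compact in $L^2(0,T;H^{-1})$ by (T1). As $\overline b>0$, it follows that
$\bar u_\eps\to u_0$ in $L^2(0,T;H^{-1})$. Ehrling's inequality for
$W^{1,q}\subset L^2\subset H^{-1}$ improves this to convergence in $L^2(Q)$.
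Finally, $m_\eps\weakto\overline b\,u_0$ in $H^1(0,T;H^{-1})$ and $m_\eps(0)=0$.
\end{proof}

For $v\in L^2(Q)$ define the periodic function
\[
 \Pi_\eps v(y,\tau)=\eps^{N+2}\sum_{(k,l)\in\mathbb Z^N\times\mathbb Z}
 v\bigl(\eps(y+k),\eps^2(\tau+l)\bigr).
\]
The sum is locally finite, and on $Y\times Z$ it equals
$\int_{\widetilde Q}\Te v\,dx\,dt$. Three properties follow.
\begin{enumerate}
\item[(P1)] If $v\in C_c^\infty(Q)$, then $\Pi_\eps v\in C^\infty_\#(Y\times Z)$ and
$D_y\Pi_\eps v=\eps\,\Pi_\eps Dv$.
\item[(P2)] $\int_{Y\times Z}\psi\,\Pi_\eps v=\int_Q\psi^\eps v$ for
$\psi\in L^2_\#(Y\times Z)$, and $\|\Pi_\eps v\|_{L^2(Y\times Z)}\le C\|v\|_{L^2(Q)}$.
\item[(P3)] If $\Te v_\eps\weakto v$ in $L^2(\mathcal O)$ and $\alpha\in C_c(Q)$,
then $\Pi_\eps(\alpha v_\eps)\weakto\int_Q\alpha v$ in $L^2(Y\times Z)$, because
$\Te\alpha\to\alpha$ uniformly.
\end{enumerate}

\begin{proposition}\label{prop:key}
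We have $Du_0\in L^2(Q)^N$, and there is $u_1\in L^2(Q;\cW)$ such that, a.e.\ in
$Q$,
\begin{gather}
 p=R(Du_0+D_yu_1),\label{eq:p}\\
 \langle\partial_\tau(bu_1),\psi\rangle+\int_E\sigma\cdot RD_y\psi=0
 \qquad\forall\,\psi\in\cX .\label{eq:linear-cell}
\end{gather}
\end{proposition}

\begin{proof}
Fix $\alpha\in C_c^\infty(Q)$ and define on $E$
\[
 z_\eps=\eps^{-1}\Pi_\eps(\alpha\bar u_\eps)-c_\eps(\tau),
\]
where $c_\eps(\tau)$ is chosen so that $\int_{\Ystar}bz_\eps\,dy=0$. For $y\in\Ystar$
no point $\eps(y+k)$ lies in a hole, so only the values of $u_\eps$ on $Q^\eps$
enter. We claim that
\begin{equation}\label{eq:z}
 z_\eps\in\cX,\qquad
 RD_yz_\eps=\Pi_\eps(\alpha p_\eps)+R\,\Pi_\eps(\bar u_\eps D\alpha)\quad\text{on }E .
\end{equation}
If $u_\eps$ is replaced by the restriction of a smooth function on $\R^{N+1}$,
this is (P1). Such restrictions are dense in $L^2(0,T;H^1_\omega(\Omeps))$. For
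fixed $\eps$, (P2) shows that $z_\eps$ and the right side of \eqref{eq:z} are
continuous from that space to $L^2(E)$. Since $\cX$ is complete, the claim
follows.

We first construct the corrector. By (P3), the right side of \eqref{eq:z}
converges weakly in $\cH$ to $\int_Q\alpha p+R\int_Qu_0D\alpha$. The map
$RD_y:\cX\to\cH$ is an isometry, so $z_\eps$ converges weakly in $\cX$ to some $z$.
After an integration by parts in $x$,
\begin{equation}\label{eq:averaged}
 \int_Q\alpha p=R\Bigl(\int_Q\alpha\,Du_0+D_yz\Bigr).
\end{equation}
Applying $L$ and using \eqref{eq:L} gives $\int_Q\alpha\,Lp=\int_Q\alpha\,Du_0$. As
$\alpha$ is arbitrary, $Du_0=Lp\in L^2(Q)^N$. Let $J:\cH\to\cX$ be the adjoint of
the isometry $RD_y$, which is a left inverse of it, and set
\[
 u_1=J(p-R\,Du_0)\in L^2(Q;\cX).
\]
This function does not depend on $\alpha$, and \eqref{eq:averaged} gives
$z=\int_Q\alpha u_1$. Substituting this back into \eqref{eq:averaged} proves
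\eqref{eq:p}.

We now derive its equation. Let $\psi\in C^\infty_\#(Y\times Z)$ satisfy
$\int_{\Ystar}b\psi\,dy=0$ for all $\tau$. The test function
$\phi=\eps\alpha\psi^\eps$ in \eqref{eq:balance} gives
\[
 \frac1\eps\int_Q\rho_\eps\,\alpha\bar u_\eps\,(\partial_\tau\psi)^\eps
 =\int_Q\alpha\,\sigma_\eps\cdot(RD_y\psi)^\eps+O(\eps).
\]
For small $\eps$ we have $\rho_\eps=(\chi_{\Ystar}b)^\eps$ on the support of
$\alpha$. By (P2) the left side is then exactly $\int_Ebz_\eps\partial_\tau\psi$; the
term $c_\eps$ drops out because $\int_{\Ystar}b\,\partial_\tau\psi\,dy=0$. Using
$z_\eps\weakto\int_Q\alpha u_1$ on the left and (P2), (P3) on the right, we obtain
\[
 \int_Q\alpha\int_E\bigl(bu_1\partial_\tau\psi-\sigma\cdot RD_y\psi\bigr)=0 .
\]
Let $\psi$ run through a countable family of such functions that is dense in
$H^1_\#(Z;V_\omega)$. For a.e.\ $(x,t)$, the inner integral then vanishes for all
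$\psi\in H^1_\#(Z;V_\omega)$. So $\partial_\tau(bu_1)$ is the functional
$\psi\mapsto-\int_E\sigma\cdot RD_y\psi$, which belongs to $L^2(Q;\cX')$. This
proves $u_1\in L^2(Q;\cW)$ and \eqref{eq:linear-cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
After the two propositions, only the unweighted gradients remain. We have
$\Te(\chi_\eps Du_\eps)=R^{-1}\Te p_\eps$, and by H\"older's inequality
multiplication by $R^{-1}$ is bounded from $L^2(\mathcal O)^N$ to
$L^q(\mathcal O)^N$. Hence $\Te(\chi_\eps Du_\eps)\weakto\chi\,\mathbb DU$ in
$L^q(\mathcal O)^N$.
\end{proof}

\section{The limit problems}\label{sec:limit}

\subsection{Identification of the flux}

We keep the notation and the subsequence of Section~\ref{sec:compact}.

\begin{proposition}\label{prop:flux}
On $Q\times E$ we have $R\sigma=A(u_0,\mathbb DU)-RF$. Moreover, for all $v\in\Vad$,
\begin{equation}\label{eq:limitVI}
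 \int_0^T\langle\overline b\,\partial_tv,v-u_0\rangle
 +\int_Q(A_0^{\rm hom}(u_0)-\theta f)(v-u_0)
 +\int_Q\Bigl(\int_EA(u_0,\mathbb DU)-m_g\Bigr)\cdot D(v-u_0)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $j=\int_ER\sigma$ and $h=A_0^{\rm hom}(u_0)-\theta f$. Since
$\Te\bar u_\eps\to u_0$ strongly, (T2) and \eqref{eq:indicators} give
$\Te h_\eps\to\chi(A_0(u_0)-f)$ in $L^2(\mathcal O)$. Hence $h_\eps\weakto h$ and
$R^\eps\sigma_\eps\weakto j$ in $L^2(Q)$. Let $v\in\cK\cap H^1(0,T;V_0)$ with
$v(0)=0$. Inequality \eqref{eq:VI} with $T'=T$ reads
\[
 \int_Q\sigma_\eps\cdot p_\eps\le\int_QR^\eps\sigma_\eps\cdot Dv
 +\int_Q(\rho_\eps\partial_tv+h_\eps)(v-\bar u_\eps).
\]
Therefore, by Proposition~\ref{prop:strong},
\begin{equation}\label{eq:limsup}
 \limsup_{\eps\to0}\int_Q\sigma_\eps\cdot p_\eps\le\int_Qj\cdot Dv
 +\int_Q(\overline b\,\partial_tv+h)(v-u_0).
\end{equation}
Take $v=u_0^\lambda$ and let $\lambda\to0$. By Lemma~\ref{lem:reg}, the left side
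is at most $\int_Qj\cdot Du_0$. On the other hand, \eqref{eq:linear-cell} with
$\psi=u_1$ and \eqref{eq:skew} give $\int_E\sigma\cdot RD_yu_1=0$. With
\eqref{eq:p}, we conclude that
\[
 \limsup_{\eps\to0}\int_{\mathcal O}\Te\sigma_\eps\cdot\Te p_\eps
 \le\int_Qj\cdot Du_0=\int_{\mathcal O}\sigma\cdot p .
\]
Now $\Te\sigma_\eps=\cN_\eps(\Te p_\eps)$, where
\[
 \cN_\eps\zeta=(\Te\chi_\eps)\,a(\Te\bar u_\eps,\zeta)-\Te F_\eps,
 \qquad\zeta\in L^2(\mathcal O)^N .
\]
These maps are monotone. By (T2) and \eqref{eq:indicators}, they converge
pointwise to the continuous map $\cN\zeta=\chi(a(u_0,\zeta)-F)$.
Lemma~\ref{lem:minty} gives $\sigma=\cN p$, which is the first assertion, so that
$j=\int_EA(u_0,\mathbb DU)-m_g$. It also shows that the left side of
\eqref{eq:limsup} equals $\int_Qj\cdot Du_0$. Thus \eqref{eq:limsup} is
\eqref{eq:limitVI} for the comparisons considered so far. For a general
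$v\in\Vad$, apply it to $v^\lambda$ and let $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii) and (iv)]
Insert the formula for $R\sigma$ into \eqref{eq:linear-cell} and use
\eqref{eq:lift}; this is (iii). Test (iii) with $v_1-u_1$, integrate over $Q$, and
add \eqref{eq:limitVI} with $v=v_0$. By \eqref{eq:skew}, replacing
$\partial_\tau(bu_1)$ by $\partial_\tau(bv_1)$ does not change the sum. By $(H_6)$,
replacing $A(u_0,\mathbb DU)$ by $A(u_0,\mathbb DV)$ does not decrease it. The
result is (iv).
\end{proof}

\subsection{The cell law}

From now on $(H_{10})$ is in force.

\begin{proposition}\label{prop:cell}
Problem \eqref{eq:cell} has a unique solution. The functions $A_0^{\rm hom}$ and
$A^{\rm hom}$ are continuous with at most linear growth, and for some $c>0$,
\begin{equation}\label{eq:effective}
 [A_0^{\rm hom}(r)-A_0^{\rm hom}(\bar r)](r-\bar r)
 +[A^{\rm hom}(r,\xi)-A^{\rm hom}(\bar r,\bar\xi)]\cdot(\xi-\bar\xi)
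 \ge c\,|\xi-\bar\xi|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\zeta=R(\xi+D_yz)$ and $M=1+|r|+|\xi|$. Problem \eqref{eq:cell} is
$\partial_\tau(bz)+\mathcal Cz=0$, where
$\langle\mathcal Cz,\psi\rangle=\int_E(a(r,\zeta)-F)\cdot RD_y\psi$. The map
$\mathcal C:\cX\to\cX'$ is bounded, continuous and monotone. Since
$RD_yz=\zeta-R\xi$, hypotheses $(H_3)$--$(H_5)$ give
\[
 \langle\mathcal Cz,z\rangle\ge c_0\|z\|_\cX^2-CM(M+\|z\|_\cX).
\]
Let $\partial^\delta$ now act on the periodic variable $\tau$. By
\eqref{eq:difference}, $b\,\partial^\delta$ is monotone, so (T3) with $K=\cX$ gives
$z_\delta$ with $b\,\partial^\delta z_\delta+\mathcal Cz_\delta=0$. Then
$\langle\mathcal Cz_\delta,z_\delta\rangle\le0$, whence $\|z_\delta\|_\cX\le CM$.
Along a sequence $\delta\to0$, $z_\delta\weakto z$ and
$\mathcal Cz_\delta\weakto\mathfrak c$, with $\partial_\tau(bz)=-\mathfrak c$. So
$z\in\cW$, and $\langle\mathfrak c,z\rangle=0$ by \eqref{eq:skew}.
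Lemma~\ref{lem:minty} gives $\mathfrak c=\mathcal Cz$. Thus $z$ is a solution, and
$\|\zeta\|_\cH\le CM$.

Let $z,\bar z$ be solutions for $(r,\xi)$ and $(\bar r,\bar\xi)$. Subtract their
equations and test with $z-\bar z$. By \eqref{eq:skew} and $(H_{10})$,
\[
 c_u\|\zeta-\bar\zeta\|_\cH^2\le[A_0^{\rm hom}(r)-A_0^{\rm hom}(\bar r)](r-\bar r)
 +(\xi-\bar\xi)\cdot\int_ER\bigl[a(r,\zeta)-a(\bar r,\bar\zeta)\bigr].
\]
Equal parameters give uniqueness. Together with $\|\zeta\|_\cH\le CM$, the
inequality also shows that $\zeta$ depends continuously on $(r,\xi)$. By (T2) and
the growth bounds, $A^{\rm hom}(r,\xi)=\int_ERa(r,\zeta)$ and $A_0^{\rm hom}$ are
continuous and bounded by $CM$. Finally, $\xi-\bar\xi=L(\zeta-\bar\zeta)$ by
\eqref{eq:L}, which yields \eqref{eq:effective}.
\end{proof}

\subsection{Macroscopic uniqueness and convergence of the family}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
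Microscopic solutions exist by Proposition~\ref{prop:existence}. For any limit
$(u_0,u_1)$ given by Theorem~\ref{thm:A}, part (iii) and
Proposition~\ref{prop:cell} give $u_1=\pi(u_0,Du_0)$. Then \eqref{eq:limitVI} is
\eqref{eq:macro}.

Let $u,\tilde u\in\cK$ both solve \eqref{eq:macro}, and put
$\hat u=(u+\tilde u)/2$. Use $v=\hat u^\lambda$ in both inequalities and add them.
The time terms sum to
$2\overline b\int_Q(\hat u^\lambda-\hat u)\,\partial_t\hat u^\lambda$, whose upper
limit as $\lambda\to0$ is non-positive by \eqref{eq:reg}. The other terms converge
to
\[
 -\frac12\int_Q\Bigl([A_0^{\rm hom}(u)-A_0^{\rm hom}(\tilde u)](u-\tilde u)
 +[A^{\rm hom}(u,Du)-A^{\rm hom}(\tilde u,D\tilde u)]\cdot D(u-\tilde u)\Bigr),
\]
which must therefore be non-negative. By \eqref{eq:effective}, $Du=D\tilde u$, and
the condition on $\Gamma_2$ gives $u=\tilde u$.

Every sequence $\eps\to0$ thus has a subsequence converging, in the sense of
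Theorem~\ref{thm:A}(ii), to the same pair $(u_0,\pi(u_0,Du_0))$. Hence the
convergences hold without extraction.
\end{proof}

\begin{remark}[Fluxes and strong convergence]
The proof gives two facts beyond the statements of \cite{DKT}. Under
$(H_1)$--$(H_8)$, Proposition~\ref{prop:flux} identifies the two-scale limit of
the flux. Under $(H_{10})$, the convergence of $\int_Q\sigma_\eps\cdot p_\eps$ gives
\[
 c_u\|\Te p_\eps-(\Te\chi_\eps)p\|_{L^2(\mathcal O)}^2
 \le\int_{\mathcal O}(\Te\sigma_\eps-\cN_\eps p)\cdot(\Te p_\eps-p)\longrightarrow0 ,
\]
so the weighted gradients converge strongly two-scale. For linear diffusion with
Robin reactions, a strong corrector result is proved in \cite{DKT2}.
\end{remark}

\end{document}
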